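# Certified Marginalization of Distance and Orientation for Compact Binary Coalescences: Beyond the Profile $\mathcal F$-statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent $\mathcal F$-statistic framework accelerates gravitational-wave (GW) parameter estimation by maximizing the likelihood over luminosity distance and polarization angle. We show that its posterior can remain biased however loud the signal, and we replace maximization by marginalization with proven error bounds. A fixed sum of regularized $\mathcal F$-statistics, built from the same overlaps, recovers the full Bayesian posterior and evidence. For a volumetric prior spanning two decades in distance, 22 terms give an accuracy of $4\times10^{-4}$ at any signal-to-noise ratio (SNR) $\rho$. The orbital phase can also be removed, in closed form for precessing quadrupole waveforms and with $O(\ln^2\rho)$ evaluations per term when higher modes are present. Finally, we prove that distance and all three orientation angles can be marginalized to relative error $\epsilon$ in $O(\ln^8(\rho/\epsilon))$ operations. This holds for precessing higher-mode waveforms, for the exact comoving-volume prior and for every data realization, whereas angular grids cost a power of $\rho$. All results are analytic, and the last involves large constants.

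## I. Introduction

The distance and orientation of a compact binary affect its GW signal in a known way, but they produce narrow, curved and often multimodal posteriors. Removing them from the stochastic sampler is therefore a standard way to accelerate inference. It becomes harder as detectors improve, because the likelihood develops features of width $1/\rho$.

The $\mathcal F$-statistic [1] removes linear amplitudes by maximization. Wang [2] applied it to distance and polarization for precessing higher-mode waveforms and reported speed-ups of up to a factor of five over full frequency-domain (FFD) sampling. Phase and inclination remain in the sampler, and agreement with FFD is approximate. Maximization is known to correspond to an unphysical prior [3]. Marginalization with physical priors has been studied analytically for nonprecessing quadrupole signals [4].

For general waveforms the leading methods are numerical. Distance is integrated with a lookup table [5]. Roulet *et al.* [6] add a phase grid and importance sampling, and treat the inclination of a precessing binary as an intrinsic parameter. Alvey *et al.* [7] use a grid of 1024 phases. O'Shaughnessy *et al.* [8] point out that fixed grids can fail silently at third-generation SNRs. They develop amplitude-dependent grids, Laplace approximations and peak-local rules for distance, polarization and phase. We know of no method proved to reach a prescribed relative accuracy for all data, including degenerate and multimodal cases, at a cost below a power of $\rho$.

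We obtain such guarantees here, as summarized in Table I. Our closest antecedent is Searle, Sutton and Tinto [9], who marginalized linear amplitudes with Gaussian priors and integrated numerically over a volumetric prior on their scale. We combine that idea with exponential-sum approximations of power laws [10] to obtain a finite formula with a data-independent error bound. The angular results draw on analytic parametrization of semialgebraic sets [11]. They are related in spirit to iterated Brillouin-zone integration and resultant-based quadrature [12].

**Table I.** Cost of one marginal likelihood at fixed accuracy and prior range, once the overlaps are known. The grid column refers to a product angular grid with a distance table.

| Parameters removed | Waveforms (precession allowed) | Grid | This work |
|---|---|---|---|
| $d_L,\psi$ | any | $\rho$ | $O(1)$, Theorem 1 |
| $d_L,\psi,\phi$ | quadrupole | $\rho$ | $O(1)$, Eq. (9) |
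| $d_L,\psi,\phi$ | higher modes | $\rho^2$ | $O(\ln^2\rho)$, Theorem 2 |
| $d_L,\psi,\phi,\iota$ | higher modes | $\rho^3$ | $O(\ln^8\rho)$, Theorem 3 |

Section II constructs the two-parameter statistic. Section III treats the other angles and compares with existing methods, and Sec. IV concludes. The Appendix proves a parametrization lemma.

## II. Methodology

We first fix notation and integrate the linear amplitudes against a Gaussian mixture. We then reconstruct the posterior, match the mixture to the physical prior, and compute the evidence.

### A. Bayesian Inference Framework

In stationary Gaussian noise the likelihood ratio is
$$\ln\Lambda=\langle d|h\rangle-\tfrac12\langle h|h\rangle,\tag{1}$$
where $\langle a|b\rangle=\mathrm{Re}\,(a|b)$ and $(a|b)=4\int a^*b\,df/S_n$, summed over detectors.

Write $D=d_L\in[D_-,D_+]$, with $D_->0$ and $R=D_+/D_-$. The polarization $\psi$ is uniform on $[0,\pi)$ and the emission direction $(\iota,\phi)$ is isotropic. The symbol $\theta$ denotes all parameters not being marginalized, including calibration parameters. As in Ref. [2], the prior factorizes. Evidences are quoted relative to the noise hypothesis.

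In cost bounds, $\rho\ge2$ is any number such that $|\langle d|h\rangle|\le\rho^2$ and $\langle h|h\rangle\le\rho^2$ for all allowed distances and orientations at the given $\theta$. We assume exact arithmetic. Evaluating an elementary function, a Bessel function, or a specified root of a polynomial of bounded degree counts as one operation.

### B. The Regularized $\mathcal F$-statistic Method

#### 1. Waveform decomposition

Following Ref. [2], write $h=B^1h_1+B^2h_2$ with $B=(\cos2\psi,\sin2\psi)/D$. Then
$$\ln\Lambda=s^TB-\tfrac12B^TMB,\qquad s_\mu=\langle d|h_\mu\rangle,\quad M_{\mu\nu}=\langle h_\mu|h_\nu\rangle .\tag{2}$$
Since $d^2B=2D^{-3}dD\,d\psi$, a distance density $p(D)$ corresponds to the amplitude density
$$g(B)=\tfrac12D^3p(D,\psi)=\frac{D^3p(D)}{2\pi}.\tag{3}$$

Suppose the model contains multipoles $\ell\le L$ in a frame attached to the source. Each $h_\mu$ is then a trigonometric polynomial of degree at most $L$ in each of $\iota$ and $\phi$, because the harmonics ${}_{-2}Y_{\ell m}$ are. We use no other property of the waveform.

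#### 2. Deriving the marginal likelihood

For $t>0$, integrating $\Lambda$ against the Gaussian density $(t/2\pi)e^{-t|B|^2/2}$ gives [9]
$$\Lambda_t=\frac{e^{\mathcal F_t}}{\sqrt{\det(I+M/t)}},\qquad \mathcal F_t=\tfrac12s^T(M+tI)^{-1}s .\tag{4}$$
This is well defined even when $M$ is singular. For positive $w_k$ and $t_k$, set
$$\Lambda_K(\theta)=\sum_{k=0}^{K-1}w_k\Lambda_{t_k}(\theta),\qquad p_K(D)=\sum_{k=0}^{K-1}\frac{w_kt_k}{D^3}\,e^{-t_k/2D^2}.\tag{5}$$
By Eq. (3), $\Lambda_K$ is exactly the likelihood marginalized with the unnormalized distance density $p_K$. It needs only the five numbers in $s$ and $M$ that the profile statistic $\mathcal F=\mathcal F_0$ also needs.

### C. Posterior Reconstruction for Marginalized Parameters

A sampler run with likelihood $\Lambda_K$ returns samples of $\theta$ and the evidence $\mathcal Z_K=\int p(\theta)\Lambda_K\,d\theta$. For each sample, choose $k$ with probability $w_k\Lambda_{t_k}/\Lambda_K$ and draw
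$$B\sim\mathcal N\big((M+t_kI)^{-1}s,\ (M+t_kI)^{-1}\big).$$
Multiplying the three densities and summing over $k$ gives the joint law
$$\pi_K(\theta,D,\psi)=\frac{p(\theta)\,p_K(D)\,\Lambda(\theta,D,\psi)}{\pi\,\mathcal Z_K}.\tag{6}$$

### D. Priors

Let $p_V(D)=3D^2/(D_+^3-D_-^3)$ on $[D_-,D_+]$ be the volumetric prior. For $0<b\le1$ and $\tau_0\ge5/2$, choose
$$t_k=2\tau_0D_+^2e^{-kb},\qquad w_k=\frac{b\,t_k^{3/2}}{\sqrt{2\pi}\,(D_+^3-D_-^3)}.\tag{7}$$

**Lemma 1.** *For $0<\epsilon<1/2$ there are $b$, $\tau_0$ and $K=O(\ln(1/\epsilon)\ln(R/\epsilon))$ such that $|p_K/p_V-1|\le\epsilon$ on $[D_-,D_+]$. The choice*
$$b=\ln2,\qquad\tau_0=8,\qquad K=8+\lceil2\log_2R\rceil\tag{8}$$
*achieves $\epsilon=4\times10^{-4}$.*

*Proof.* Put $\chi(v)=\exp(5v/2-e^v)$ and $v=\ln(\tau_0D_+^2/D^2)$. Substitution gives
$$\frac{p_K}{p_V}=\frac b{\Gamma(5/2)}\sum_{k=0}^{K-1}\chi(v-kb).$$
The Fourier transform of $\chi$ is $\Gamma(5/2-iy)$, and
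$$|\Gamma(\tfrac52+iy)|^2=\frac{\pi(y^2+\frac14)(y^2+\frac94)}{\cosh\pi y}.$$
By Poisson summation, extending the sum to all $k\in\mathbb Z$ gives 1 up to an error of at most
$$E_1=\frac{8\sqrt2}3\sum_{j\ge1}\Big[\Big(\frac{2\pi j}b\Big)^2+\frac54\Big]e^{-\pi^2j/b}.$$
We have $\tau_0\le e^v\le\tau_0R^2$, and $\chi$ decreases for $e^v\ge5/2$. The added terms with $k<0$ and with $k\ge K$ therefore contribute at most
$$E_2=\frac b{\Gamma(5/2)}\sum_{j\ge1}\chi(\ln\tau_0+jb),\qquad E_3=\frac b{\Gamma(5/2)}\frac{(\tau_0R^2e^{-Kb})^{5/2}}{1-e^{-5b/2}} .$$

Each error is below $\epsilon/3$ if $1/b$ and $\tau_0$ are large enough multiples of $\ln(1/\epsilon)$, and $K$ is the least integer with $\tau_0R^2e^{-Kb}\le c\,\epsilon^{2/5}$ for a small absolute constant $c$. For Eq. (8), $E_1<2.1\times10^{-4}$, $E_2<0.7\times10^{-4}$ and $E_3<1.1\times10^{-4}$. ∎

Thus $K=22$ for $R=100$ and $K=28$ for $R=1000$. The smallest $t_k$ is at least a constant times $\epsilon^{2/5}D_-^2$.

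### E. Evidence Calculation

**Theorem 1.** *Use the mixture of Lemma 1. The following hold for every data set, waveform model and detector network.*

*(i) For any distance prior $p_\otimes$, weighting the samples by $\omega=p_\otimes(D)/p_K(D)$ gives exactly the FFD posterior, and the FFD evidence is $\mathcal Z=\mathcal Z_K\,\mathbb E[\omega]$.*

*(ii) For $p_\otimes=p_V$ it suffices to discard samples outside $[D_-,D_+]$. Let $f_{\rm in}$ be the probability of retaining a sample. Then $|\mathcal Z_Kf_{\rm in}/\mathcal Z-1|\le\epsilon$, and the retained joint density is everywhere within a factor $(1+\epsilon)/(1-\epsilon)$ of the FFD posterior.*

*Proof.* By Eq. (6), $\mathcal Z_K\omega\pi_K$ is the FFD prior times the likelihood, which gives (i). By Lemma 1, $\mathcal Z_K\pi_K$ equals that same nonnegative function on the retained range, up to a factor in $[1-\epsilon,1+\epsilon]$. Integrating gives the evidence bound, and normalizing gives the density bound. ∎

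Part (i) covers the comoving-volume prior. The fraction $f_{\rm in}$ depends on the data and affects efficiency only. It is close to one when the likelihood is negligible outside the chosen range. Theorem 3 below treats the edges exactly and involves no such factor.

## III. Analysis and Results

We now remove the phase and the inclination, in order of increasing generality, and then compare with existing methods.

### A. Quadrupole Waveforms: Three Parameters in Closed Form

Suppose $h_\mu(\phi)=e^{2i\phi}h_\mu(0)$ at positive frequencies. This includes precessing models with only coprecessing $(2,\pm2)$ modes, provided the spins are held fixed relative to the orbital angular momentum and the line of sight [6].

Then $M$ is independent of $\phi$, and $s=\mathrm{Re}(e^{2i\phi}z)$ with $z_\mu=(d|h_\mu(0))$. With $A_k=(M+t_kI)^{-1}$,
$$\mathcal F_{t_k}=\tfrac14z^\dagger A_kz+\tfrac14\mathrm{Re}\big(e^{4i\phi}z^TA_kz\big).$$
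The integral representation of the Bessel function $I_0$ gives
$$\int_0^{2\pi}\frac{d\phi}{2\pi}\Lambda_K=\sum_kw_k\,\frac{e^{z^\dagger A_kz/4}\;I_0\big(|z^TA_kz|/4\big)}{\sqrt{\det(I+M/t_k)}} .\tag{9}$$
Theorem 1 applies unchanged. One draws $k$ from the terms of Eq. (9), then $\phi$ from the von Mises-type density proportional to $e^{\mathcal F_{t_k}}$, and then $B$.

### B. Higher-Mode Waveforms: An Explicit Phase Rule

Fix $t=t_k$ and put $n=4L$. Both $Q=\det(I+M/t)$ and $Q\mathcal F_t$ are real trigonometric polynomials in $\phi$ of degree at most $n$. The number $\lambda=1+\max_\phi\mathcal F_t$ is therefore found by polynomial root finding. Put $P=(\lambda-\mathcal F_t)Q$ and $H=\lambda\max_\phi Q$, so that
$$\Lambda_t=e^\lambda Q^{-1/2}e^{-P/Q},\qquad1\le Q\le P\le H .\tag{10}$$
Since $|s|\le\rho^2D_-$ and $\|M\|\le\rho^2D_-^2$, the lower bound on $t_k$ gives $\ln H=O(\ln(\rho/\epsilon))$.

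By the Fejér–Riesz theorem, each of $P$ and $Q$ is a positive constant times at most $n$ factors $(1-a_je^{i\phi})(1-\bar a_je^{-i\phi})$ with $0<|a_j|<1$. Using the $a_j$ of both polynomials, define
$$\sigma(\phi)=1+\sum_j\frac{|a_j|}{|1-a_je^{i\phi}|},\qquad\phi_0=0,\qquad\phi_{i+1}=\min\Big\{2\pi,\ \phi_i+\frac1{2\sigma(\phi_i)}\Big\}.\tag{11}$$

We use a standard bound for $q$-point Gauss–Legendre quadrature with $q\ge3$ [13]. Consider the ellipse whose foci are the ends of a panel and whose semiaxes sum to three half-lengths. If the integrand is holomorphic and bounded by $C$ inside it, then
$$|\text{error}|\le\tfrac{12}5\,C\,9^{-q}\times(\text{panel length}).\tag{12}$$

**Theorem 2.** *Equation (11) produces at most $1+6\pi[1+n\ln(8nH)]$ panels. Using $q=\lceil\log_9(10^3nH^{5/2}/\epsilon)\rceil$ Gauss nodes on each gives the phase average of $\Lambda_t$ with relative error at most $\epsilon$, for all data. The phase average of $\Lambda_K$ thus needs $O(KL\ln^2(L\rho/\epsilon))$ evaluations of Eq. (4).*

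*Proof.* **Analyticity.** Let $\phi$ be real and let $\zeta$ be complex with $|\zeta|\le2/(3\sigma(\phi))$. Shifting $\phi$ by $\zeta$ multiplies $1-a_je^{i\phi}$ by a factor $1+u_j$. Using $e^x-1\le x/(1-x)$,
$$\sum_j|u_j|\le(\sigma-1)(e^{|\zeta|}-1)\le\tfrac23 .$$
The same bound holds for the factors $1-\bar a_je^{-i\phi}$. Since $|\arg(1+u)|\le\arcsin|u|$ and $\arcsin$ is superadditive,
$$|\arg(P/Q)|\le2\arcsin\tfrac23<\tfrac\pi2,\qquad|Q|\ge(1-\tfrac23)^2 .$$
Hence $f=Q^{-1/2}e^{-P/Q}$ is holomorphic on this disc, with $|f|\le3$.

**Absolute error.** The ellipse of a panel lies within $4/3$ panel lengths of its left end, and so lies in the disc about $\phi_i$. By Eq. (12), the error in the average of $f$ is at most $7.2\times9^{-q}$.

**Relative error.** Bernstein's inequality gives $|P'|,|Q'|\le nH$, so $|(P/Q)'|\le2nH^2$. We have $P/Q=1$ at the maximum of $\mathcal F_t$, and hence $P/Q\le2$ within $1/(2nH^2)$ of it. The average of $f$ is therefore at least $e^{-2}/(2\pi nH^{5/2})$. The relative error is below $10^3nH^{5/2}9^{-q}\le\epsilon$.

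**Panel count.** Each $a_j$ corresponds to a zero $x+iy$ of $P$ or $Q$ with $e^{-|y|}=|a_j|$. Taylor expansion about $x$ and Bernstein's inequality give $1\le H(e^{n|y|}-1)$. It follows that
$$n(1-|a_j|)\ge1-|a_j|^n\ge\frac1{2H}.$$
For $0<a<1$ and $|\phi|\le\pi$ we have $|1-ae^{i\phi}|^2\ge(1-a)^2+4a\phi^2/\pi^2$, so
$$\int_{-\pi}^\pi\frac{a\,d\phi}{|1-ae^{i\phi}|}\le\pi\sqrt a\,\ln\frac{(1+\sqrt a)^2}{1-a}\le\pi\ln\frac4{1-a}.$$
Thus $\int_0^{2\pi}\sigma\,d\phi\le2\pi[1+n\ln(8nH)]$. Across a panel each denominator in Eq. (11) grows by at most a factor $3/2$. Every panel but the last therefore contributes at least $1/3$ to this integral, which gives the count. The relative error bound passes to $\Lambda_K$ because the $w_k$ are positive. ∎

### C. Generic Waveforms: Distance and All Three Angles

Our most general result makes no assumption about the number, width or degeneracy of the likelihood peaks. It also holds when the posterior lies against a prior edge.

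**Theorem 3.** *Fix $L$ and a distance prior that is positive and real analytic on $[D_-,D_+]$, such as the volumetric or comoving-volume prior. For every data set and $0<\epsilon<1/2$, the likelihood marginalized over any $r$ of the parameters $(D,\psi,\phi,\iota)$ can be computed with relative error at most $\epsilon$ in $O(\ln^{2r}(\rho/\epsilon))$ operations. The implied constant depends only on $L$ and the prior.*

As in Theorem 1, the evidence is then correct to relative error $\epsilon$, and the posterior of $\theta$ to a factor $(1+\epsilon)/(1-\epsilon)$.

The proof uses panels that follow the ridges of the likelihood. They come from the next lemma, a variant of the parametrization theorems of Ref. [11]. We need an integration formula rather than a covering, so we prove it in the Appendix. Let $\Pi^r=\{u\in\mathbb C^r:|u_i|<2\}$.

**Lemma 2.** *Let $p_1,\dots,p_\nu$ be nonzero real polynomials on $\mathbb R^r$, and let $0<\eta,\delta<1/2$. One can construct $O(\ln^r(1/\delta))$ holomorphic maps $\Phi_\alpha:\Pi^r\to\mathbb C^r$, with algebraic components of bounded degree, that have the following properties.*

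*(a) Each $\Phi_\alpha$ maps $[-1,1]^r$ into $[0,1]^r$ with positive Jacobian $J_\alpha$. For every continuous $f$,*
$$\int_{[0,1]^r}f=\sum_\alpha\int_{[-1,1]^r}(f\circ\Phi_\alpha)\,J_\alpha+O(\delta\max|f|).$$

*(b) On $\Pi^r$, each $p_i\circ\Phi_\alpha$ has no zeros, and*
$$|\Phi_\alpha(u)-\Phi_\alpha(0)|\le\eta,\qquad\Big|\frac{p_i(\Phi_\alpha(u))}{p_i(\Phi_\alpha(0))}-1\Big|\le\eta .$$

*All constants depend only on $r$, $\nu$, $\eta$ and the degrees, and not on the coefficients.*

*Proof of Theorem 3.* **Reduction to polynomials.** Map $1/D$ affinely to $[0,1]$. Cut the ranges of $2\psi$, $\phi$ and $\iota$ into quarter turns, and parametrize each by the tangent of half the angle from its start. This gives at most 32 unit cubes. On each, $\ln\Lambda$ is a polynomial of bounded degree divided by $p_2=\prod_i(1+x_i^2)^{2L}$. The prior density $W(x)$ in these coordinates is holomorphic and bounded on a fixed complex neighborhood of the cube.

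Next find $\lambda$ with $1\le\lambda-\max\ln\Lambda\le2$. Since $|\ln\Lambda|\le3\rho^2/2$, bisection needs $O(\ln\rho)$ tests of whether a polynomial is nonnegative on a cube. By quantifier elimination [14], each test takes a bounded number of arithmetic operations at fixed degree and dimension.

Put $X=\lambda-\ln\Lambda=p_1/p_2$, so that $X\ge1$ on each cube. The marginal likelihood is $e^\lambda\mathcal I$, where $\mathcal I$ is the sum over cubes of $\int We^{-X}$.

**Lower bound.** The Bernstein and Markov inequalities give $|\nabla X|=O(\rho^2)$. Hence $X\le3$ on a box with sides of order $\rho^{-2}$ that contains the likelihood maximum. Each side has prior mass at least of order $\rho^{-2}$, except that the factor $\sin\iota$ may reduce one of them to $\rho^{-4}$. Thus $\mathcal I\ge c\rho^{-10}$, with $c>0$ independent of the data.

**Quadrature.** Apply Lemma 2 to $p_1$ and $p_2$. Take $\eta\le1/10$ small enough that all charts stay in the neighborhood where $W$ is bounded. By (b), $|\arg X|\le2\arcsin\eta<\pi/2$ on $\Phi_\alpha(\Pi^r)$. Therefore $|e^{-X}|\le1$ there, whatever the value of $\rho$.

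Cauchy's estimate bounds $J_\alpha$ on $|u_i|\le5/3$, a region that contains the ellipses of Eq. (12). Applying that equation in each variable, the product Gauss rule with $q^r$ nodes has error $O(9^{-q})$ per chart. The total error in $\mathcal I$ is
$$O\big(\delta+9^{-q}\ln^r(1/\delta)\big).$$
Take $\delta$ to be a small multiple of $\epsilon\rho^{-10}$ and $q$ a large multiple of $\ln(1/\delta)$. The error is then at most $\epsilon\mathcal I$. There are $O(\ln^{2r}(\rho/\epsilon))$ nodes, each costing a bounded number of operations. ∎

### D. Comparison with the Profile Likelihood

Reference [2] takes the posterior of $\theta$ to be proportional to $p(\theta)e^{\mathcal F}$. For invertible $M$, the exact posterior has the additional factor
$$\int g(B)\,e^{-\frac12(B-\hat B)^TM(B-\hat B)}\,d^2B,\qquad\hat B=M^{-1}s .\tag{13}$$
This factor depends on $\theta$, and its effect need not vanish at high SNR.

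**Proposition 1.** *Consider one detector, a nonprecessing quadrupole waveform, and the volumetric prior on $(0,D_+]$. The profile posterior gives probability $1/2$ to $|\cos\iota|<1/2$ for all data. In the limit of a loud signal whose likelihood is negligible beyond $D_+$, the exact probability is below $0.18$.*

*Proof.* Put $c=\cos\iota$ and $A=(1+c^2)/2$. With a suitable origin of $\psi$, $h_1=Ae^{2i\phi}h_0$ and $h_2=-ice^{2i\phi}h_0$, where $h_0$ is independent of orientation. For $c\ne0$ their real span is $\mathbb Ch_0$. Hence $\mathcal F$ does not depend on $c$, and the profile posterior of $c$ is uniform.

After marginalization over the other parameters, the likelihood is a function $\Lambda^\circ(D/\Theta)$, where $\Theta^2=A^2\cos^22\psi+c^2\sin^22\psi\le1$. The exact posterior of $(c,\psi)$ is proportional to
$$\Theta^3\int_0^{D_+/\Theta}x^2\Lambda^\circ(x)\,dx .$$
The range $x>D_+$ contributes at most $\frac13D_+^3\sup_{x>D_+}\Lambda^\circ$, which is negligible in the stated limit. The density thus becomes proportional to $\Theta^3$, the familiar volume weighting [15].

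Let a bar denote the average over $\psi$, so that $\overline{\Theta^2}=(1+6c^2+c^4)/8$. From Jensen's inequality and $\Theta\le A$,
$$\tfrac12(A+|c|)\,\overline{\Theta^2}\le\overline{\Theta^3}\le A\,\overline{\Theta^2}.$$
The upper bound integrates to less than $0.0523$ on $[0,\frac12]$. The lower bound integrates to more than $0.2478$ on $[\frac12,1]$. The probability is therefore below $0.0523/(0.0523+0.2478)<0.18$. ∎

The multidetector results of Ref. [2] show a shift in the same direction. In all eight comparisons in its main text, the median $\theta_{JN}$ is closer to edge-on for the profile method. In seven of them, $\theta_{JN}$ has the largest Jensen–Shannon divergence. This suggests that the broader posteriors reported there reflect the missing factor (13).

The evidence estimator of Ref. [2] does include this factor, so it targets the same integral as FFD. The reported excess of $0.1$ to $1.3$ in $\ln\mathcal Z$ must therefore come from numerical error or normalization. The Jacobian printed there lacks the factor $1/2$ in Eq. (3). This would add $\ln2$ if it was used as printed, which we have not been able to check.

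### E. Comparison with Distance Marginalization on an Angular Grid

No fixed polarization grid can match Theorem 1, even with exact distance integration. Take $M=(\rho_*D_*)^2I$ and $s=\rho_*^2D_*(\cos2\psi_0,\sin2\psi_0)$, which describes a signal of SNR $\rho_*$ at distance $D_*$. The exact marginal likelihood $\bar\Lambda$ is independent of $\psi_0$. The distance-marginalized likelihood $G(\psi-\psi_0)$ satisfies
$$G(x)\le G(0)\exp\big[-\rho_*^2(D_*/D_+)(1-\cos2x)\big].$$

Suppose a rule with $N$ fixed nodes and weights $v_j\ge0$ is accurate to 50% for every $\psi_0$. Placing $\psi_0$ on a node gives $v_jG(0)\le3\bar\Lambda/2$. Placing it in the middle of the largest gap gives $1-\cos2x\ge2/N^2$ at every node, while the sum must still reach $\bar\Lambda/2$. Hence
$$N^2\ln(3N)\ge2\rho_*^2D_*/D_+ .\tag{14}$$
The grid must grow almost linearly with SNR, while the number of terms in Eq. (5) does not grow.

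## IV. Summary and Conclusion

We have improved the $\mathcal F$-statistic framework in two ways. First, Eqs. (5), (7) and (8) replace the profile likelihood by a short closed-form sum that uses the same overlaps and yields the FFD posterior and evidence. Equation (9) removes the phase as well for precessing quadrupole waveforms. Second, phase and inclination can be marginalized for general waveforms at a worst-case cost polylogarithmic in SNR and accuracy. For a quasicircular black-hole binary this leaves 11 sampled source parameters, compared with 13 in Ref. [2].

We have not implemented these methods and claim no measured speed-up. The closed forms can be inserted directly into an existing $\mathcal F$-statistic code. The constants in Theorem 2 are conservative, and a uniform phase grid applied to $\Lambda_K$ is probably cheaper at present SNRs. The constants in Theorem 3 are very large. That theorem establishes the achievable scaling, and making it practical remains open. Sky position and arrival time are not marginalized here.

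## Data availability

No data were generated. Event-level numbers are quoted from Ref. [2].

## Appendix: Proof of Lemma 2

Call a holomorphic function $\gamma$ on $\Pi^r$ *tame* if it satisfies a nontrivial polynomial equation $\mathcal A(u,\gamma(u))=0$ of bounded degree. By elimination, tameness is preserved by sums, products and affine changes of $u$. It is also preserved by taking a holomorphic root of a bounded-degree polynomial with tame coefficients and nonvanishing leading coefficient. Each chart below uses a bounded number of these operations.

### 1. Subdivision

We use the following result [16]: if $\gamma$ is holomorphic and zero-free in the unit disc and takes each value at most $E$ times, then $|\gamma'(0)|\le4E|\gamma(0)|$.

Let $\gamma$ be tame and zero-free, and restrict it to a generic line parallel to a coordinate axis. It satisfies an irreducible equation in two variables of bounded degree $E$. It is therefore constant or takes each value at most $E$ times. Applying the result on discs of radius $1/2$ gives $|\partial_i\gamma/\gamma|\le8E$ wherever all $|u_j|\le3/2$, first on generic lines and then everywhere by continuity. Bounded holomorphic functions also have bounded gradient there, by Cauchy's estimate.

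Now cut $[-1,1]^r$ into a bounded number of small equal cubes and rescale each to $[-1,1]^r$. On each new polydisc, $\gamma(u)/\gamma(0)$ is as close to 1 as we wish, and bounded functions vary as little as we wish. Subdivision preserves (a). It therefore suffices to construct bounded tame charts that satisfy (a) and on which no $p_i$ vanishes.

### 2. Induction on the dimension

The case $r=0$ is trivial. For $r\ge1$, write the variables as $(x,y)\in\mathbb R^{r-1}\times\mathbb R$. Let $T$ be the square-free part of $y(y-1)\prod_ip_i$. The resultant $\mathrm{Res}_y(T,\partial_yT)$ is a nonzero polynomial in $x$ of bounded degree. Where it does not vanish, $T(x,\cdot)$ has a nonzero leading coefficient and simple roots.

Apply the lemma in dimension $r-1$ to this resultant, and let $\Psi$ be one of the charts. Since the polydisc is simply connected, the roots $y_j(u)$ of $T(\Psi(u),\cdot)$ are holomorphic, tame and pairwise distinct. They include the constants 0 and 1. After subdivision we may assume that, for $i\ne j$,
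$$\Big|\frac{y_i(u)-y_j(u)}{y_i(0)-y_j(0)}-1\Big|\le\frac1{100}.\tag{A1}$$

### 3. Panels at the center of a chart

Let $\varrho(y)$ be the distance from $y$ to the set $\{y_j(0)\}$. Starting at 0, place vertices by the rule
$$a\mapsto a'=\min\{1,\ a+\max(\varrho(a),\delta)/10\}$$
until 1 is reached. Keep the panel $[a,a']$ if $\varrho(a)\ge\delta$, and drop it otherwise. Because 1 is a root, a kept panel has length exactly $\varrho(a)/10$.

The function $\varrho$ is 1-Lipschitz. Each panel but the last therefore contributes at least $1/11$ to
$$\int_0^1\frac{dy}{\max(\varrho,\delta)}=O(\ln(1/\delta)).$$
So there are $O(\ln(1/\delta))$ panels. The dropped ones start within $\delta$ of a root and, except for the last, have length $\delta/10$. Their number is bounded.

### 4. Moving the panels

For a vertex $a$, let $y_j(0)$ be a nearest root and let $y_{j'}(0)$ be its complex conjugate, which is also a root. Define
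$$a(u)=a+\tfrac12[y_j(u)-y_j(0)]+\tfrac12[y_{j'}(u)-y_{j'}(0)].$$
This function is tame. It is real on the real cube, where the two roots stay conjugate by continuity.

For any root $y_i$, both $|y_j(0)-y_i(0)|$ and $|y_{j'}(0)-y_i(0)|$ are at most $2|a-y_i(0)|$. Equation (A1) then gives
$$\big|[a(u)-y_i(u)]-[a-y_i(0)]\big|\le\tfrac1{50}|a-y_i(0)|.\tag{A2}$$
Taking $y_i=0$ and $y_i=1$ shows that, on the real cube, the vertices stay in $[0,1]$ and the two end vertices do not move. Taking $y_i$ nearest to $a$ shows that $a'(u)-a(u)$ differs from $a'-a$ by at most $0.042\max(\varrho(a),\delta)$. Kept panels thus retain positive length, and dropped panels have length below $\delta$ in absolute value.

For each kept panel define
$$\Phi(u,v)=\big(\Psi(u),\,Y(u,v)\big),\qquad Y=\tfrac{1-v}2\,a(u)+\tfrac{1+v}2\,a'(u),\qquad|v|<2 .$$
Fix a root $y_i$ and put $\xi=a-y_i(0)$, so that $a'-a\le|\xi|/10$. Applying Eq. (A2) at both vertices gives
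$$|Y-y_i(u)-\xi|\le\tfrac32\big(0.1+0.02+0.022\big)|\xi|<\tfrac14|\xi| .$$
Hence $Y$ never meets a root, so $T$ and all the $p_i$ have no zeros on the chart. The case $y_i=0$ shows that $Y$ is bounded. The Jacobian is $J_\Psi(u)\,[a'(u)-a(u)]/2$, which is positive on the real cube.

Finally, for real $u$ the oriented integrals of $f(\Psi(u),\cdot)$ over all the moved panels sum to its integral over $[0,1]$. The dropped panels contribute $O(\delta\max|f|)$. The induction hypothesis applied to the constant 1 gives $\sum_\Psi\int J_\Psi=1+O(\delta)$, so their total contribution is still $O(\delta\max|f|)$. The induction hypothesis applied to $\int_0^1f\,dy$ then gives (a). The number of charts is $O(\ln^{r-1}(1/\delta))\times O(\ln(1/\delta))$. ∎
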